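\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[subsection]
\numberwithin{equation}{section}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\HH}{\operatorname{HH}}
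\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Gradings and simple modules for cyclotomic Hecke algebras\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C20, 20F55, 16E40}

\begin{abstract}
Brundan--Kleshchev and Rouquier showed that Ariki--Koike algebras are graded, by means of a presentation with no known analogue in exceptional types. We construct gradings in positive characteristic, and over $p$-adic rings, for the Hecke algebras of all complex reflection groups. The construction applies to every block whose Schur elements keep their shape modulo $p$, and to the corresponding blocks of group algebras; for symmetric groups, these include the blocks in the range of James's conjecture. Each such block is a graded symmetric algebra, and the degree of its trace is given by the defect. We also prove that, over any field and for any parameters, all linear relations between the rows of a decomposition matrix come from codimension one, and that they determine the number of simple modules. This extends a theorem of Geck and Rouquier to all complex reflection groups and all characteristics, bad ones included.
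\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra of a complex reflection group $W$ is a deformation of its group algebra, defined by Brou\'e, Malle and Rouquier \cite{BMR} from the braid group of $W$. It is free of rank $|W|$, and Chavli, Chlouveraki, Pfeiffer and Psaromiligkos \cite{CCPP} have recently completed the proof that it is symmetric, as conjectured in \cite{BMM}. The next task is to understand its modular representations. Over $\C$, the rational Cherednik algebra provides a method that applies to every $W$ \cite{GGOR}. In positive characteristic, the main results rely on tools which are specific to Coxeter groups or to the infinite series.

Two of these results have shaped the subject. The first is that Ariki--Koike algebras are graded over every field \cite{BK,Ro2}, and that their blocks are graded symmetric algebras \cite{HM}. The second is that the number of simple modules is largely independent of the characteristic. This is due to Geck and Rouquier \cite{GR} for Iwahori--Hecke algebras, and to Ariki and Mathas \cite{AM} for Ariki--Koike algebras. In this paper, we prove results of both kinds for all complex reflection groups.

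Our starting point is the paper of Chlouveraki and Jacon \cite{CJ}. The defect of an irreducible representation at a root of unity is the order of vanishing of its Schur element. They conjectured that it is constant on blocks, and established this for the infinite series (apart from some groups of rank $2$) and for several exceptional algebras. They ended by asking what happens in positive characteristic, and for more general essential algebras. For Ariki--Koike algebras, the constancy has a structural reason: the defect measures the degree of the graded trace. One would like to know whether the grading itself exists in general.

Our first main result, Theorem \ref{main-gr}, says that it does, integrally. Let $\cO$ be a large enough $p$-adic ring, let $h$ be a local coordinate at a root of unity, and consider a block of a cyclotomic Hecke algebra over $\cO[[h]]$. If each of its Schur elements is a unit times a power of $h$, then the block is the completion of a graded symmetric $\cO[h]$-algebra, whose trace has the degree of $h^{-d}$, where $d$ is the defect. We thus obtain compatible gradings in characteristic $0$ and in characteristic $p$, and the conjecture of \cite{CJ} follows. Theorem \ref{main-group} is a version for blocks of the group algebra $\cO W$, in which the role of $h$ is played by $p$. Both hypotheses can be read off from the known Schur elements. For example, for the exceptional Weyl groups with equal parameters, they hold for all good primes and all non-zero values of $q$, with three exceptions at $q=-1$.

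Our second main result, Theorem \ref{main-simple}, has no hypothesis on the field or on the parameters. It says that the linear relations between the rows of a decomposition matrix are spanned by those which hold along the hypersurfaces through the given specialisation, and that the rank of the matrix is the number of simple modules. A bad prime contributes one more hypersurface. Blocks were already known to be determined in codimension one, by work of Chlouveraki, Bonnaf\'e--Rouquier and Thiel (see \cite{C,Th2}). For simple modules, the statement fails for general symmetric algebras.

Both results rest on the freeness of the cocentre, which we prove in Section 3 by shortening loops. It is due to Geck and Pfeiffer \cite{GP1} for Weyl groups; see \cite{HS} for the groups $G(l,1,n)$ and \cite{CP} for computations in exceptional types. Our use of eigenspaces is inspired by He and Nie \cite{HN}. In Section 4, we deduce that the second Hochschild cohomology group of a block as above has no $p$-torsion. The obstructions to rescaling $h$ lie in this group, so it is enough to show that they vanish over $\C$, where this follows from the transcendence of $2\pi i$. In Section 5, we combine the freeness of the cocentre with the $p$-th power map, which Brauer used to count the simple modules of a finite group. Finally, in Section 6, we show that neither result extends to all essential algebras, and we state what is left open. Section 2 fixes the notation and lists the known results that we use.

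\section{Decomposition matrices for Hecke algebras}

\subsection{Decomposition matrices}\label{sec-dec}
Let $R$ be a regular integral domain of characteristic $0$, with field of fractions $F$. Let $A$ be an $R$-algebra, free of finite rank over $R$. For a commutative $R$-algebra $R'$, we write $R'A:=R'\otimes_RA$. We assume that $FA$ is split semisimple, and we denote by $\chi_V$ the character of $V\in\Irr(FA)$.

For a prime ideal $\fp$ of $R$, let $k(\fp)$ be an algebraic closure of its residue field. The decomposition matrix $D_\fp=([V:M])$ has rows indexed by $\Irr(FA)$ and columns indexed by $\Irr(k(\fp)A)$. It is determined by reducing characteristic polynomials modulo $\fp$ \cite[\S7.4]{GP}. We set
$$\Rel(\fp):=\Big\{(a_V)\in\Q^{\Irr(FA)}\ \Big|\ \sum_V a_V[V:M]=0\text{ for all }M\Big\}.$$
A relation with integer coefficients is an identity modulo $\fp$ between products of characteristic polynomials. Hence $\Rel(\fp)\subseteq\Rel(\fq)$ whenever $\fp\subseteq\fq$.

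There is a complete regular local ring $\widehat R_\fp$, flat over $R_\fp$, with maximal ideal $\fp\widehat R_\fp$ and residue field $k(\fp)$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. For each simple module $M$, choose a primitive idempotent $e_M\in\widehat R_\fp A$ which does not annihilate $M$. Its trace on a simple module $M'$ is $\delta_{M,M'}$, and Brauer reciprocity reads
\begin{equation}\label{brauer}
[V:M]=\chi_V(e_M).
\end{equation}

The \emph{cocentre} of $A$ is the $R$-module $C(A):=A/[A,A]$. Its formation commutes with every base change. If it is free, then $a\mapsto(\chi_V(a))_V$ embeds it in $R^{\Irr(FA)}$.

Suppose that $A$ has a symmetrising trace $\tau$. Then $\tau=\sum_V\chi_V/s_V$, where the $s_V\in R$ are the \emph{Schur elements}. The central primitive idempotent $e_V$ lies in $s_V^{-1}A$, and $\tau(e_V)=\chi_V(1)/s_V$. If $\fp$ contains no Schur element, then $k(\fp)A$ is semisimple and $\Rel(\fp)=0$. For all this, see \cite[Chapter 7]{GP}.

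\subsection{Hecke algebras}\label{sec-Hecke}
Let $W$ be a finite group generated by pseudo-reflections of a Hermitian vector space $\cV$, and let $K$ be its field of definition. For each reflecting hyperplane $H$, let $\alpha_H$ be a linear form with kernel $H$, let $e_H$ be the order of the pointwise stabiliser of $H$, and let $s_H$ be its generator of determinant $\eta_{e_H}:=\exp(2\pi i/e_H)$. Let $X$ be the complement of the reflecting hyperplanes, and let $B(W):=\pi_1(X/W)$.

Take indeterminates $\bv=(v_{H,j})_{0\le j<e_H}$ which depend only on the orbit of $H$. Set $u_{H,j}:=\eta_{e_H}^jv_{H,j}^{N_W}$, where $N_W$ is the number of roots of unity in $K$. The \emph{generic Hecke algebra} $\cH(W)$ is the quotient of the group algebra of $B(W)$ over $\Z_K[\bv,\bv^{-1}]$ by the relations $\prod_j(\mathbf{s}-u_{H,j})=0$, where $\mathbf{s}$ is any braided reflection around $H$. We will use the following facts.
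\begin{itemize}
\item The algebra $\cH(W)$ is free of rank $|W|$ and has a canonical symmetrising trace (\cite{CCPP} and the references there).
\item The algebra $K(\bv)\cH(W)$ is split semisimple, with simple modules indexed by $\Irr(W)$ \cite{Ma}.
\item The Schur elements have the form
\begin{equation}\label{schur}
s_V=\xi_VN_V\prod_i\Psi_{V,i}(M_{V,i}),
\end{equation}
where $\xi_V\in\Z_K\setminus\{0\}$, $N_V$ is a monomial, the $M_{V,i}$ are primitive monomials, and the $\Psi_{V,i}$ are minimal polynomials over $K$ of roots of unity \cite[Theorem 4.2.5]{C}.
\end{itemize}
A \emph{cyclotomic Hecke algebra} $\cH_\varphi(W)$ is obtained through a specialisation $\varphi:v_{H,j}\mapsto y^{r_{H,j}}$ with $r_{H,j}\in\Z$. It has the same three properties over $\Z_K[y,y^{-1}]$ \cite[\S4.3]{C}.

\begin{Def}
Let $\cH$ be $\cH(W)$ or $\cH_\varphi(W)$. A prime number $p$ is \emph{tame} for $\cH$ if it is prime to every $\xi_V$ and to the order of the roots of every $\Psi_{V,i}$.
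\end{Def}

\section{Cocentres of Hecke algebras}

The aim of this section is Corollary \ref{free}. Throughout, $R$ is any commutative ring over which the parameters $u_{H,j}\in R^\times$ are given. We write $\prod_j(T-u_{H,j})=\sum_{j=0}^{e_H}a_{H,j}T^j$, so that $a_{H,0}$ and $a_{H,e_H}$ are units.

\subsection{Paths and segments}
Let $\gamma$ be a path in $X$. Suppose that it passes through a point $z$ of a ball which is centred on $H$ and meets no other reflecting hyperplane. Let $\gamma_j$ be the path which follows $\gamma$ up to $z$, turns around $H$ by the angle $2\pi j/e_H$, and then follows the image under $s_H^j$ of the rest of $\gamma$. The defining relations of the Hecke algebra are
\begin{equation}\label{skein}
\sum_{j=0}^{e_H}a_{H,j}\,\gamma_j=0.
\end{equation}
For $x,y\in X$, we consider $R$-linear combinations of homotopy classes of paths from $x$ to points of $Wy$, modulo these relations. We say that $(x,y)$ is \emph{in general position} if all the segments $[x,wy]$, for $w\in W$, lie in $X$.

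Let $d(x,y)\in[0,\pi]$ be the angle between $x$ and $y$ in the underlying Euclidean space. By the \emph{length} of a path we mean the length of its radial projection to the unit sphere.

\begin{lemma}\label{segments}
Assume that $\dim\cV\ge2$, and let $(x,y)$ be in general position. Every path from $x$ to $Wy$ of length less than $\ell$ is a linear combination of the segments $[x,wy]$ with $d(x,wy)<\ell$.
\end{lemma}

\begin{proof}
We use induction on $n:=\sharp\{w\mid d(x,wy)<\ell\}$, for all $y$ and $\ell$ at once. Let $\gamma:[0,1]\to X$ be the path; we may suppose that it ends at $y$.

A segment $[x,z]$ with $z\in X$ meets $H$ exactly when $\alpha_H(z)/\alpha_H(x)$ is a negative real number. We may therefore take $\gamma$ to be a generic polygonal path. Then the segments $[x,w\gamma(t)]$, for $t>0$, meet the hyperplanes for only finitely many $t$, and they cross them transversally as $t$ varies. Moreover, each of them meets at most one hyperplane and avoids the origin.

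Let $\ell_t$ be $\ell$ minus the length of $\gamma|_{[t,1]}$, and set $I_t:=\{w\mid d(x,w\gamma(t))<\ell_t\}$. By the triangle inequality, $I_t$ increases with $t$, so $|I_t|\le n$. We show that, for all non-exceptional $t>0$, the path $\gamma|_{[0,t]}$ is a combination of the segments $[x,w\gamma(t)]$ with $w\in I_t$. This is clear for small $t$. It remains true until one of these segments meets a hyperplane $H$, say at time $t_0$.

Choose points $b,c$ of that segment $[x,w\gamma(t_0)]$, just before and just after the crossing. For $0\le j\le e_H$, let $\gamma_j$ go straight from $x$ to $b$, then to $s_H^jc$ while turning around $H$ by the angle $-\pi+2\pi j/e_H$, and then straight to $s_H^jw\gamma(t_0)$. These paths satisfy \eqref{skein}. The paths $\gamma_0$ and $\gamma_{e_H}$ represent, in some order, the segment before and after the time $t_0$.

For $0<j<e_H$, the middle part of $\gamma_j$ can be taken to be $[b,s_H^jc]$. It is strictly shorter than $[b,c]$, because the components of $b$ and $c$ normal to $H$ point in opposite directions. Thus, for $t$ slightly larger than $t_0$, the old segment equals a multiple of the new one plus a combination of paths of length less than $\ell':=d(x,w\gamma(t))$. The set $\{w'\mid d(x,w'\gamma(t))<\ell'\}$ is contained in $I_t\setminus\{w\}$, so the induction hypothesis applies to these paths.
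\end{proof}

\subsection{Good loops}
In order to argue by induction, we work with cosets. Let $g$ be a unitary map which normalises $W$ and preserves the parameters. A \emph{loop} is a pair $(\gamma,\sigma)$, where $\sigma\in Wg$ and $\gamma$ is a path in $X$ with $\gamma(1)=\sigma\gamma(0)$. Let $C(W,g)$ be the $R$-module generated by the free homotopy classes of loops, modulo the relations
$$(w\gamma,w\sigma w^{-1})=(\gamma,\sigma)\quad(w\in W)\qquad\text{and}\qquad\sum_ja_{H,j}\,(\gamma_j,s_H^j\sigma)=0.$$
Then $C(W,1)$ is the cocentre of the Hecke algebra.

We call $Wg$ \emph{generic} if no two eigenvalues of an element of $Wg$, equal or not, have product $1$. In this case, the eigenvalues of $\sigma\in Wg$ can be written as $e^{i\theta_1},\ldots,e^{i\theta_r}$ with $0<|\theta_1|<\dots<|\theta_r|<\pi$. Let $E_1,\ldots,E_r$ be the eigenspaces. For $x=\sum_jx_j$ with $x_j\in E_j$, we set $\sigma^tx:=\sum_je^{i\theta_jt}x_j$. The path $(\sigma^tx)_{0\le t\le1}$ has length
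\begin{equation}\label{length}
\Big(\sum_j\theta_j^2|x_j|^2\Big/\sum_j|x_j|^2\Big)^{1/2}.
\end{equation}
Let $j(H)$ be the least index $j$ such that $E_j\not\subseteq H$. We say that $x$ is \emph{good} for $\sigma$ if
$$|\alpha_H(x_{j(H)})|>\sum_{j>j(H)}|\alpha_H(x_j)|\quad\text{for all }H.$$
Then $(\sigma^tx,\sigma)$ is a loop. The good points lie in the connected set $U$ where all the $\alpha_H(x_{j(H)})$ are non-zero. The maps $x\mapsto\sum_j\varepsilon^jx_j$, for $0<\varepsilon\le1$, send good points to good points, and for small $\varepsilon$ they send any given compact subset of $U$ to good points. So the set of good points is non-empty and connected. It defines an element $t_\sigma\in C(W,g)$, which depends only on the $W$-conjugacy class of $\sigma$.

\begin{Prop}\label{span}
If $Wg$ is generic, then the elements $t_\sigma$ span $C(W,g)$.
\end{Prop}

\begin{proof}
We use induction on $\dim\cV$. After projecting along $\cV^W$, we may assume that $\cV^W=0$. The case of dimension $0$ is trivial. In dimension $1$, a loop is determined by its total angle. The $t_\sigma$ are the $|W|$ consecutive loops with angle in $(-\pi,\pi)$, and they span by \eqref{skein}.

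Let $\dim\cV\ge2$. We say that a loop \emph{survives} if it does not lie in the span of the $t_\sigma$. Suppose that some loop survives, and let $\ell_0$ be the infimum of the lengths of such loops.

\smallskip
\emph{Step 1: surviving loops accumulate on an eigenline.} Each function $\alpha_H(\sigma x)/\alpha_H(x)$ is either non-constant, or equal to an eigenvalue of $\sigma$, which is not real. So the points $x$ such that $(x,gx)$ is in general position are dense. By Lemma \ref{segments} and compactness, there are $\sigma\in Wg$ and unit vectors $x_n\to x$ such that the loops $([x_n,\sigma x_n],\sigma)$ survive and $d(x,\sigma x)=\ell_0$. In particular, $0<\ell_0<\pi$.

Let $W'$ be the stabiliser of $\sigma x$, which is a reflection group by Steinberg's theorem. Let $B$ be a small ball centred at $\sigma x$. Choose interior points $b$ and $c$ of $[x,\sigma x]$, close to $x$ and to $\sigma x$ respectively, such that $c,\sigma b\in B$. Let $b_n,c_n$ be the corresponding points of $[x_n,\sigma x_n]$. Moving the base point turns our $n$-th loop into the polygon with vertices $b_n,c_n,\sigma x_n,\sigma b_n$.

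The part from $c_n$ to $\sigma b_n$ lies in $B\cap X$, which is equivariantly homotopy equivalent to the hyperplane complement of $W'$. After a small perturbation of $c_n$, Lemma \ref{segments} for $W'$ expresses this part in terms of the segments $[c_n,w\sigma b_n]$ with $w\in W'$. Hence there is $\sigma'\in W'\sigma$ such that the polygon with vertices $b_n,c_n,\sigma'b_n$ is a surviving loop for infinitely many $n$. Since $\sigma'x=\sigma x$, we obtain in the limit
$$d(b,c)+d(c,\sigma'b)\ \ge\ \ell_0\ =\ d(b,c)+d(c,\sigma x)+d(\sigma x,\sigma'b).$$
So equality holds in the triangle inequality for $c,\sigma x,\sigma'b$. It follows that $\sigma'$ acts on the real plane spanned by $x$ and $b$ as the rotation by $\ell_0$. Only one of $e^{\pm i\ell_0}$ is an eigenvalue of $\sigma'$, whence $\sigma'x=e^{i\theta}x$ with $|\theta|=\ell_0$. Our surviving polygons converge uniformly to a path in $\C x\setminus\{0\}$ of total angle $\theta$.

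\smallskip
\emph{Step 2: induction in the normal direction.} Let $W_0$ be the stabiliser of $x$, and set $Z:=\cV^{W_0}$ and $N:=Z^\perp$. Then $\dim N<\dim\cV$, and $W_0\sigma'$ is a generic coset on $N$. A reflecting hyperplane contains $x$ if and only if it contains $Z$. Sending a loop $(\nu,\rho)$ in $N$ to $(e^{i\theta t}x+\varepsilon\nu(t),\rho)$, with $\varepsilon>0$ small, defines a linear map
$$C(W_0,\sigma'|_N)\longrightarrow C(W,g).$$
For large $n$, the polygons of Step 1 lie in its image, as one sees by deforming their $Z$-component to $e^{i\theta t}x$. By induction, there is $\rho\in W_0\sigma'$ with the following property: if $z\in N$ is good for $\rho|_N$ and $\varepsilon$ is small, then the loop $(\rho^t(x+\varepsilon z),\rho)$ survives.

Let $\theta_1$ and $E_1$ be the first angle and the first eigenspace of $\rho$ on $\cV$. There are three cases.
\begin{itemize}
\item If $\theta=\theta_1$, then $x+\varepsilon z$ is good for $\rho$, and the loop is $t_\rho$.
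\item If $\theta\ne\theta_1$ and $E_1\cap N\ne0$, then the component of $z$ in $E_1$ is non-zero, since $N^{W_0}=0$. We can choose $z$ so that its other components are arbitrarily small in comparison. By \eqref{length}, the loop has length less than $\ell_0$.
\item If $\theta\ne\theta_1$ and $E_1\subseteq Z$, we replace $x$ by $x+x'$, where $x'\in E_1$ is small and non-zero. This does not change the homotopy class. For $\varepsilon$ small enough, the loop again has length less than $\ell_0$.
\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{Cor}\label{free}
The cocentre of $\cH(W)$ is free of rank $|\Irr(W)|$. The same holds after any base change.
\end{Cor}

\begin{proof}
Let $g=e^{i\vartheta}$ with $\vartheta/\pi$ irrational. Then $Wg$ is generic, and multiplying paths by $e^{i\vartheta t}$ identifies $C(W,1)$ with $C(W,g)$. So the cocentre is spanned by $|\Irr(W)|$ elements. They are linearly independent, because this is its dimension over $K(\bv)$.
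\end{proof}

\section{Gradings on blocks of Hecke algebras}

In this section, $\cO$ is a complete discrete valuation ring of characteristic $0$ containing $\Z_K$, whose residue field $k$ is algebraically closed of characteristic $p>0$. To \emph{enlarge} $\cO$ is to replace it by another such ring which dominates it.

\subsection{Tame blocks}
Consider a specialisation
\begin{equation}\label{line}
\Z_K[\bv,\bv^{-1}]\to\cO[[h]],\qquad v_{H,j}\mapsto\zeta_{H,j}(1+h)^{r_{H,j}},
\end{equation}
where the $\zeta_{H,j}$ are roots of unity and $r_{H,j}\in\Z$. We assume that no Schur element is sent to $0$, and we keep the notation $s_V$ and $e_V$ for the images. The blocks of $\cO[[h]]\cH(W)$ correspond to those of $k\cH(W)$. The main example is a cyclotomic Hecke algebra with $y=\eta(1+h)$, where $\eta$ is a root of unity. The $h$-adic valuation $\nu_h(s_V)$ is then the defect of $V$ at $\eta$, in the sense of \cite{CJ}.

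\begin{Def}
A block $A$ of $\cO[[h]]\cH(W)$ is \emph{tame} if, for each $V$ in this block, $s_V$ is a unit of $\cO[[h]]$ times a power of $h$. (The word refers to ramification, and not to the representation type.)

A \emph{graded form} of an $\cO[[h]]$-algebra $A$ is a $\Z$-graded $\cO[h]$-algebra $A^\gr$, free of finite rank, with $\cO$ in degree $0$ and $\deg h>0$, such that $A\cong\cO[[h]]\otimes_{\cO[h]}A^\gr$.
\end{Def}

\begin{Th}\label{main-gr}
Let $W$ be any complex reflection group, and let $A$ be a tame block of $\cO[[h]]\cH(W)$. Then $d:=\nu_h(s_V)$ is the same for all $V$ in the block. After enlarging $\cO$, the algebra $A$ has a graded form, with a symmetrising trace that is homogeneous of degree $-d\deg h$.
\end{Th}

The proof occupies the next two subsections.

\subsection{A derivation in characteristic $0$}
Let $L$ be a field. An \emph{Euler derivation} of an $L[[h]]$-algebra is a ring derivation $D$ such that $D(f)=h\,df/dh$ for all $f\in L[[h]]$.

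We need two facts about category $\mathrm{O}$ of the rational Cherednik algebra of $W$; see \cite[\S2 and Theorem 5.15]{GGOR} and \cite[Theorems 5.2 and 5.3]{Ro1}. Let $\kappa_{H,j}\in\overline\Q[[z]]$ be its parameters, suitably normalised.
\begin{itemize}
\item Over $\C[[z]]$, the Hecke algebra with parameters $\eta_{e_H}^j\exp(2\pi i\kappa_{H,j})$ is isomorphic to $\operatorname{End}(P_{\rm KZ})^{\rm op}$, for a projective object $P_{\rm KZ}$ of category $\mathrm{O}$.
\item Over $\overline\Q[[z]]$, category $\mathrm{O}$ is a split highest weight category, compatible with extension of scalars. So every projective object over $\C[[z]]$, together with its endomorphism algebra, is defined over $\overline\Q[[z]]$.
\end{itemize}
Thus the Hecke algebra has two different algebraic structures. Comparing them by means of automorphisms of $\C$ is a familiar idea in the theory of the KZ functor. We compare them by means of a derivation.

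\begin{lemma}\label{euler}
Let $L$ be the field of fractions of $\cO$. For any specialisation \eqref{line}, the algebra $L[[h]]\cH(W)$ has an Euler derivation. The same holds for each of its direct factors.
\end{lemma}

\begin{proof}
The algebra is defined over $L_0[[h]]$, for a number field $L_0\subseteq L$ containing $K$. We embed $L_0$ in $\C$ over $K$. The values of an Euler derivation on a basis are the solutions of an inhomogeneous linear system over $L_0[[h]]$. We can apply an $L_0$-linear retraction $\C\to L_0$ to the coefficients of a solution, so it is enough to find one over $\C[[h]]$.

Write $1+h=e^t$ and $t=2\pi iz$. The Hecke parameters lie in $\overline\Q[[t]]$. They are also of the form $\eta_{e_H}^j\exp(2\pi i\kappa_{H,j})$ with $\kappa_{H,j}\in\Q+\Q z$. Hence $\C[[h]]\cH(W)$ is defined both over $\overline\Q[[z]]$ and over $\overline\Q[[t]]$.

Since $2\pi i$ is transcendental, there is a derivation $\delta$ of $\C$ over $\overline\Q$ with $\delta(2\pi i)=2\pi i$. Let $\delta_1$ apply $\delta$ to the coefficients of a power series in $z$, and let $\delta_2$ apply it to the coefficients of a power series in $t$. The first vanishes on $\overline\Q[[z]]$ and the second on $\overline\Q[[t]]$. So both extend to derivations of $\C[[h]]\cH(W)$. On $\C[[t]]$, the difference $\delta_1-\delta_2$ is continuous and $\C$-linear, and it sends $t$ to $t$. It is thus $t\,d/dt$, which is a unit times $h\,d/dh$. Dividing by this unit gives an Euler derivation.

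The last assertion holds because derivations annihilate central idempotents.
\end{proof}

\subsection{From derivations to integral gradings}
The next proposition is the main step. The derivation in its hypothesis may have arbitrary denominators.

\begin{Prop}\label{criterion}
Let $A$ be an indecomposable $\cO[[h]]$-algebra, free of finite rank, with a symmetrising trace $\tau$. Assume that:
\begin{enumerate}[(i)]
\item $C(A)$ is free;
\item $A[1/h]$ is a product of Azumaya algebras over $\cO[[h]][1/h]$;
\item $L[[h]]A$ has an Euler derivation $D$, for some field $L$ containing $\cO$.
\end{enumerate}
Then, after enlarging $\cO$, the algebra $A$ has a graded form with a homogeneous symmetrising trace. The degree of this trace is $\nu_h(\tau(e))\deg h$, for every primitive central idempotent $e$ of $A[1/h]$.
\end{Prop}

We first prove two lemmas under these assumptions. We set $R:=\cO[[h]]$, and we take Hochschild homology and cohomology relative to the base ring.

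\begin{lemma}\label{pure}
The map $\HH^2(A)\to\HH^2(L[[h]]A)$ is injective.
\end{lemma}

\begin{proof}
Let $C_\bullet$ be the Hochschild chain complex of $A$. Its terms are free $R$-modules of finite rank. Since $A$ is symmetric, the cochain complex is $\Hom_R(C_\bullet,R)$.

By (i), $H_0(C_\bullet)$ is free. So $C_\bullet$ is the direct sum of this module in degree $0$, a contractible complex, and the complex of free modules
$$C'_\bullet=(\cdots\to C_3\to C_2\to Z_1),$$
where $Z_1$ is the module of $1$-cycles. By (ii), the complex $C'_\bullet[1/h]$ is acyclic, and hence so is $\Hom_R(C'_\bullet,R[1/h])$. The long exact sequence for $R\subseteq R[1/h]$ gives
$$\HH^2(A)\cong H^1\big(\Hom_R(C'_\bullet,R[1/h]/R)\big)=\Hom_R\big(\HH_1(A),R[1/h]/R\big).$$
This module is annihilated by a power of $h$, and it is torsion-free over $\cO$. It therefore embeds in $L\otimes_\cO\HH^2(A)=L[[h]]\otimes_R\HH^2(A)$, which is $\HH^2(L[[h]]A)$ by flatness.
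\end{proof}

\begin{lemma}\label{rescale}
The algebra $R[[\varepsilon]]A$ has a continuous $\cO[[\varepsilon]]$-algebra automorphism $\sigma$ such that $\sigma(h)=(1+\varepsilon)h$ and $\sigma\equiv\mathrm{id}$ modulo $\varepsilon$.
\end{lemma}

\begin{proof}
Let $A_0:=R[[\varepsilon]]A$, and let $A_1$ be the base change of $A$ along the map $R\to R[[\varepsilon]]$ which sends $f(h)$ to $f((1+\varepsilon)h)$. Both are deformations of the $R$-algebra $A$. We need an isomorphism of deformations $A_1\to A_0$. Over $L[[h]]$, one is given by $\exp(\log(1+\varepsilon)D)$.

Suppose that we have an isomorphism of deformations $\psi$ modulo $\varepsilon^n$, for some $n\ge1$. Lift it to a linear map modulo $\varepsilon^{n+1}$. The failure of this map to be multiplicative is $\varepsilon^n$ times a Hochschild $2$-cocycle. The isomorphism $\psi$ lifts if and only if the class of this cocycle in $\HH^2(A)$ is zero. By Lemma \ref{pure}, it is enough to show that $\psi$ lifts over $L[[h]]$.

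Over $L[[h]]$, the map $\psi$ differs from the isomorphism above by an automorphism of the trivial deformation, which is the identity modulo $\varepsilon$. In characteristic $0$, such an automorphism is $\exp(\sum_{0<j<n}\varepsilon^jD_j)$ for some $L[[h]]$-linear derivations $D_j$, and so it lifts. Hence $\psi$ lifts. We conclude by passing to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Localise $\cO[[\varepsilon]]$ at the prime ideal generated by a uniformiser of $\cO$. This gives a discrete valuation ring with residue field $k((\varepsilon))$. Let $\cO'$ be a complete discrete valuation ring which dominates it and has an algebraically closed residue field $k'$. The image $a$ of $1+\varepsilon$ in $k'^\times$ has infinite order. The automorphism of Lemma \ref{rescale} induces an $\cO'$-algebra automorphism $\sigma$ of $A':=\cO'[[h]]A$.

By Hensel's lemma, each $A'/h^nA'$ decomposes into summands indexed by $\lambda\in k'^\times$, where the reduction of $\sigma$ has the single eigenvalue $\lambda$ on the summand of index $\lambda$. These decompositions are algebra gradings by the group $k'^\times$. They are compatible as $n$ varies, and $h$ has degree $a$.

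The degrees which occur in $h^nA'/h^{n+1}A'$ are those of $A'/hA'$ multiplied by $a^n$. Since $a$ has infinite order, the summand of a given degree $\lambda$ stabilises as $n$ grows. Let $A^\lambda\subseteq A'$ be its limit, and set $A^\gr:=\bigoplus_\lambda A^\lambda$. Lift a homogeneous basis of $A'/hA'$ to homogeneous elements $b_j$. Then the $h^nb_j$ form an $\cO'$-basis of $A^\gr$. So $A^\gr$ is free over $\cO'[h]$, and $A'=\cO'[[h]]\otimes_{\cO'[h]}A^\gr$.

The degrees generate a finitely generated abelian group, in which $a$ has infinite order. We choose a homomorphism from this group to $\Z$ which is positive on $a$. This makes $A^\gr$ a graded form of $A'$.

It remains to find the trace. The algebra $A'$ is indecomposable, since $k$ is algebraically closed, so its centre is a local ring. The trace functions on $A'$ form a free module of rank one over the centre, and the generators of this module are the symmetrising traces. The module is spanned by the homogeneous trace functions on $A^\gr$. Hence one of these, say $\tau'$, is a generator. Its Gram determinant is homogeneous and invertible in $\cO'[[h]]$, so it lies in $\cO'^\times$. Thus $\tau'$ is a symmetrising trace on $A^\gr$.

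Let $e$ be a primitive central idempotent of $A[1/h]$. The automorphism of Lemma \ref{rescale} permutes these idempotents and is the identity modulo $\varepsilon$, so it fixes $e$. Hence $e$ lies in $A^\gr[1/h]$ and has degree $0$. It follows that $\deg\tau'=\nu_h(\tau'(e))\deg h$. Finally, $\tau$ and $\tau'$ differ by a central unit of $A'$, which acts on $e$ as a unit of $\cO'[[h]]$. So $\nu_h(\tau'(e))=\nu_h(\tau(e))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-gr}]
We apply Proposition \ref{criterion}. Condition (i) follows from Corollary \ref{free}, since a direct summand of a free $\cO[[h]]$-module is free. The Schur elements of a tame block are invertible in $\cO[[h]][1/h]$. So $A[1/h]$ contains the $e_V$ and has semisimple geometric fibres, which gives (ii). Condition (iii) is Lemma \ref{euler}. The assertions on the defect follow from $\tau(e_V)=\chi_V(1)/s_V$.
\end{proof}

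\subsection{Blocks of group algebras}
Let $\cH_\varphi(W)$ be a cyclotomic Hecke algebra, and take $y=1+h$. Modulo $h$, we obtain the group algebra $\cO W$. Here, a block of non-zero $p$-defect is never tame: all the primitive $p$-th roots of unity are congruent to $1$. We get around this by identifying them with each other. We use the Galois action on the profinite braid group; for its use with representations of Hecke algebras of type $A$, see \cite{Mar}.

\begin{Th}\label{main-group}
Let $p$ be an odd prime which is unramified in $K$. Let $A$ be a block of $\cO[[h]]\cH_\varphi(W)$ in which each $s_V$ is a unit times $\Phi_p(y)^{d_V}$. Then $d:=d_V$ does not depend on $V$. After enlarging $\cO$, there is a graded $\cO[x]$-algebra $A^\gr$, free of finite rank, with $\deg x>0$ and with a symmetrising trace of degree $-d\deg x$, such that the block $A/hA$ of $\cO W$ is isomorphic to $A^\gr/(x-p)$. In particular, the corresponding block of $kW$ is a graded symmetric algebra.
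\end{Th}

\begin{proof}
Choose a base point of $X$ which is rational over $K$. The group $\mathrm{Gal}(\overline\Q/K)$ acts on the profinite completion of $B(W)$, and it acts trivially on the quotient $W$. By the usual description of its action on inertia groups, an element $\gamma$ sends each braided reflection $\mathbf{s}$ to a conjugate of $\mathbf{s}^c$, where $c\in\widehat\Z^\times$ is the value of the cyclotomic character at $\gamma$. We have $c\equiv1$ modulo each $e_H$. Since $p$ is unramified in $K$, we can choose $\gamma$ such that $c$ is a primitive root modulo $p$.

Let $\cO_1$ be the closure of $\Z_K$ in $\cO$. The ring $\cO_1[[h]]\cH_\varphi(W)$ is profinite, and $\prod_j(\mathbf{s}^c-u_{H,j}^c)=0$ in it by continuity. Therefore $\gamma$, together with $y\mapsto y^c$, defines an automorphism $\sigma$ of this ring, which is the identity modulo $h$. Its $(p-1)$-th power acts trivially on the graded ring associated with the ideal $(p,h)$. So the powers $\sigma^{p^n}$ converge to an automorphism of order $p-1$, which is the identity modulo $h$. Let $G$ be the group that it generates. We extend its action $\cO$-linearly. It preserves $A$ and fixes each $e_V$, as one sees modulo $h$.

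The group $G$ acts faithfully on $(h)/(h^2)$. So the ideal $(h)$ has a generator $h_1$ on which $G$ acts by a faithful character, and $\cO[[h]]^G=\cO[[h_1^{p-1}]]$. Averaging a basis of $A$ over $G$ gives a basis of invariant elements. Hence $A$ is obtained from $A^G$ by extension of scalars from $\cO[[h]]^G$ to $\cO[[h]]$.

Let $x$ be the average of $\Phi_p(y)$ over $G$. It lies in the $G$-stable ideal $(\Phi_p(y))$ and has constant term $p$, so it generates this ideal. Modulo $p$, it is a unit times $h_1^{p-1}$. It follows that $\cO[[h]]^G=\cO[[x]]$ and $A/hA=A^G/(x-p)$.

We apply Proposition \ref{criterion} to the $\cO[[x]]$-algebra $A^G$. Conditions (i) and (ii) descend from $A$ by faithful flatness. The trace functions on $A^G$ span those on $A$, and the centre of $A$ is local, so one of them is symmetrising. Its value on $e_V$ has $x$-adic valuation $-d_V$. Finally, let $L$ contain a primitive $p$-th root of unity $\zeta$. Then $L[[x]]=L[[y-\zeta]]$, and $L[[x]]A^G$ is a direct factor of $L[[y-\zeta]]\cH_\varphi(W)$. So (iii) follows from Lemma \ref{euler}, applied at $y=\zeta$, after multiplying the derivation by a unit.
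\end{proof}

\subsection{Gradings over fields}
Setting $h=0$ in Theorem \ref{main-gr} gives a graded symmetric $\cO$-algebra. Its fibres are the specialised algebras in characteristic $0$ and in characteristic $p$, so their gradings are compatible. The enlargement of $\cO$ is harmless for the fibres. Indeed, a grading with given graded dimension, together with a homogeneous symmetrising trace, is a point of an algebraic variety. So its existence does not depend on the algebraically closed field chosen. If $d>0$, the grading is not concentrated in degree $0$ on any graded Morita equivalent algebra, since the centre has non-zero elements of degree $d\deg h$.

\begin{Cor}\label{fields}
Let $k$ be an algebraically closed field of characteristic $p$. In each of the following cases, every block of the specialised algebra is a graded symmetric algebra as in Theorem \ref{main-gr}:
\begin{enumerate}[(a)]
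\item $p$ is tame for $\cH_\varphi(W)$, and $y$ is sent to any root of unity in $k$;
\item $p$ is tame for $\cH(W)$, there are at most $p$ monomials $M_{V,i}$ up to inversion, and the $v_{H,j}$ are sent to any roots of unity in $k$.
\end{enumerate}
\end{Cor}

\begin{proof}
Lift the parameters to roots of unity of order prime to $p$. Distinct roots of unity of order prime to $p$ remain distinct in $k$. So in case (a), each factor of \eqref{schur} becomes a unit, or a unit times $h$.

In case (b), we also have to choose the integers $r_{H,j}$ in \eqref{line}. The exponent of $1+h$ in the image of a primitive monomial is a linear form in the $r_{H,j}$ which is non-zero modulo $p$. A vector space over $\F_p$ is not a union of $p$ hyperplanes, so we can make all these exponents prime to $p$. Then the same conclusion holds. In both cases, all blocks are tame.
\end{proof}

\begin{Rem}
Given $\varphi$ and a complex root of unity $\eta$, we may choose a tame prime which does not divide the order of $\eta$. So Theorem \ref{main-gr} shows that the defect is constant on the blocks at $\eta$, as conjectured in \cite{CJ}.
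\end{Rem}

\begin{exa}
Let $W$ be a Weyl group, with all parameters equal to $q=y^2$, and let $p$ be an odd good prime. Up to a monomial and an integer prime to $p$, each Schur element divides the Poincar\'e polynomial of $W$ \cite[\S9.3]{GP}. Let $e$ be the order of the image of $q$ in $\overline{\F}_p^\times$. If $e>1$, then Theorem \ref{main-gr} applies to all blocks whenever $ep$ divides no degree of $W$. If $e=1$, then Theorem \ref{main-group} applies to all blocks whenever $p^2$ divides no degree. In the exceptional types, this leaves out only $q=-1$ for $E_7$ with $p=5$ or $7$, and for $E_8$ with $p=7$.

For the symmetric group, the hook formula shows that the two theorems cover every block of weight less than $p$.
\end{exa}

\section{Simple modules of Hecke algebras}

We now drop all assumptions on the characteristic.

\subsection{Reduction to codimension one}
Let $R$ be a ring of Laurent polynomials over $\Z_K$, in any number of variables. We use the notation of \S\ref{sec-dec}.

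\begin{Th}\label{main-simple}
Let $A$ be an $R$-algebra, free of finite rank, such that $FA$ is split semisimple and $C(A)$ is free. For example, $A$ can be the generic Hecke algebra or a cyclotomic Hecke algebra of any complex reflection group. For every prime ideal $\fq$ of $R$, we have
$$\Rel(\fq)=\sum_{\fp\subseteq\fq,\ \operatorname{ht}\fp=1}\Rel(\fp)\qquad\text{and}\qquad|\Irr(k(\fq)A)|=|\Irr(FA)|-\dim\Rel(\fq).$$
If, moreover, $k(\fq)$ has characteristic $p>0$ and $k(\fp_0)A$ is semisimple, where $\fp_0:=(\fq\cap\Z_K)R$, then the columns of $D_\fq$ are linearly independent modulo $p$.
\end{Th}

\begin{proof}
Assume first that $k:=k(\fq)$ has characteristic $p>0$. Set $S:=\widehat R_\fq$; this ring contains $\Z_p$. Let $\varpi$ be a generator of $\fp_0S$. The ring $\overline S:=S/\varpi S$ is a complete regular local ring of characteristic $p$. So it is an integral domain, and it contains a copy of $k$.

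By faithful flatness, each height one prime $\fP$ of $S$ lies over a prime $\fp\subseteq\fq$ of height at most one, and every height one prime contained in $\fq$ arises in this way. The matrices $D_\fP$ and $D_\fp$ are equal.

We regard the free module $C:=C(SA)$ as a submodule of $S^{\Irr(FA)}$. By \eqref{brauer}, the classes $[e_M]\in C$ are the columns of $D_\fq$. Taking traces on simple modules shows that they are linearly independent modulo the maximal ideal of $S$. Let $E$ be their $\Z_p$-span. Let $P\subseteq\Q_p^{\Irr(FA)}$ be the orthogonal of $\sum_\fp\Rel(\fp)$, and set $P_0:=P\cap C$. Then
$$E\subseteq P_0\subseteq\Z_p^{\Irr(FA)}.$$
We will show that $P_0$ spans $P$ and that $P_0=E$. The columns of $D_\fq$ then form a basis of $P$, which gives both equalities.

\smallskip
\emph{Step 1: $P_0$ spans $P$.} Let $f\in P$, and let $\fP$ be a height one prime of $S$. Since $f$ is orthogonal to $\Rel(\fP)$, it is a $\Q_p$-linear combination of the columns of $D_\fP$. These are classes of idempotents of $\widehat S_\fP A$. So, if $\fP\ne\varpi S$, the coordinates of $f$ in a basis of $C$ lie in $S_\fP$. As $S$ is normal, they lie in $S[1/p]$. Hence $p^nf\in C$ for some $n$.

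\smallskip
\emph{Step 2: $P_0$ is fixed by the $p$-th power map.} In a ring of characteristic $p$, the map $a\mapsto a^p$ induces an additive endomorphism $\phi$ of the cocentre. Let $S':=\widehat S_{\varpi S}$, with residue field $k'$, and let $e'_1,e'_2,\ldots$ be the primitive idempotents of $S'A$ attached to the simple $k'A$-modules.

Let $f\in P_0$, and write $f=\sum_jc_j[e_j']$ with $c_j\in\Q_p$. The $[e'_j]$ are linearly independent modulo $\varpi$, so they form part of a basis of $S'\otimes_SC$. Hence $c_j\in\Z_p$, and the image of $f$ in $C(k'A)$ is fixed by $\phi$. Since $C$ is free, $C/\varpi C=C(\overline SA)$ embeds in $C(k'A)$. So the image $\bar f$ of $f$ in $C/\varpi C$ is fixed by $\phi$.

\smallskip
\emph{Step 3: $P_0=E$.} The quotient of $\overline SA$ by its Jacobson radical is a product of matrix algebras over $k$. We can thus write $\bar f=\sum_Ma_M[e_M]+[b]$, with $a_M\in k$ and $b$ in the radical. Applying $\phi^n$, we get
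$$\bar f=\sum_Ma_M^{p^n}[e_M]+[b^{p^n}].$$
Taking traces on simple modules gives $a_M\in\F_p$. So $[b]=[b^{p^n}]$ for all $n$. These classes tend to $0$ in the adic topology, whence $[b]=0$.

Consequently, there is $f'\in E$ with $f-f'\in\varpi C$. The coefficients of $f-f'$ on the $[e_j']$ lie in $\Z_p\cap\varpi S'=p\Z_p$. Thus $(f-f')/p$ belongs both to $S'\otimes_SC$ and to $C[1/p]$, and therefore to $C$. We have shown that $P_0=E+pP_0$, and Nakayama's lemma gives $P_0=E$.

\smallskip
If $k(\fp_0)A$ is semisimple, then $S'A$ is a product of matrix algebras, and $S'\otimes_SC=S'^{\,\Irr(FA)}$. Step 1 then shows that $P_0=P\cap\Z_p^{\Irr(FA)}$. So $E$ is a direct summand of $\Z_p^{\Irr(FA)}$, which is the last assertion.

Finally, assume that $k(\fq)$ has characteristic $0$. Decomposition matrices are generically trivial \cite{Th1}. We apply this over a finite extension of $R/\fq$ whose field of fractions splits the algebra. We obtain that $D_{\mathfrak m}=D_\fq$ for all maximal ideals $\mathfrak m$ in a dense open subset of $\operatorname{Spec}(R/\fq)$. Only finitely many height one primes $\fp$ have $\Rel(\fp)\ne0$, and we can choose $\mathfrak m$ so that it contains only those which lie in $\fq$. The residue field of $\mathfrak m$ is finite, so the result for $\mathfrak m$ gives the result for $\fq$.
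\end{proof}

\subsection{Comparison with characteristic $0$}
For a Hecke algebra, the only height one primes that contribute are the ideals $(\Psi_{V,i}(M_{V,i}))$, which have residue characteristic $0$, and those generated by prime ideals of $\Z_K$ dividing some $\xi_V$. So, as soon as $p$ is prime to all the $\xi_V$, the number of simple modules in characteristic $p$ is determined by decomposition matrices in characteristic $0$, even if $p$ divides $|W|$. For tame primes, we obtain the following extension of the theorem of Geck and Rouquier \cite{GR}, whose argument also relies on a basis of the cocentre.

\begin{Cor}
Let $\cH$ be a generic or cyclotomic Hecke algebra of a complex reflection group, and let $p$ be tame for $\cH$. Let $\theta$ be any specialisation of $\cH$ to an algebraically closed field of characteristic $p$. Let $\tilde\theta$ be the specialisation in characteristic $0$ given by the Teichm\"uller lifts of the parameters. Then, over algebraically closed fields, the two specialised algebras have the same number of simple modules. The adjustment matrix relating their decomposition matrices is square, and its determinant is prime to $p$.
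\end{Cor}

\begin{proof}
Suppose that $\theta$ annihilates $\Psi_{V,i}(M_{V,i})$. Then $\theta(M_{V,i})$ is the reduction of a root $\zeta$ of $\Psi_{V,i}$. The order of $\zeta$ is prime to $p$, so $\tilde\theta(M_{V,i})=\zeta$. Hence the kernels of $\theta$ and $\tilde\theta$ contain the same contributing primes, and we apply Theorem \ref{main-simple} to both.
\end{proof}

\begin{exa}
Let $W$ be of type $G_2$, with equal parameters, and let $p=3$, which is a bad prime. There are four characters $1,\mathrm{sgn},\epsilon_1,\epsilon_2$ of degree $1$, and two characters $\chi_{2,1},\chi_{2,2}$ of degree $2$. The relevant relations in codimension one are:
$$\begin{array}{ll}
3=0:\quad\chi_{2,1}=\epsilon_1+\epsilon_2,\qquad&\Phi_2(q)=0:\quad1=\mathrm{sgn}=\epsilon_1=\epsilon_2,\\[2pt]
\Phi_3(q)=0:\quad\chi_{2,2}=1+\mathrm{sgn},\qquad&\Phi_6(q)=0:\quad\chi_{2,1}=1+\mathrm{sgn}.
\end{array}$$
For $q=1$, the left column applies. It gives $6-2=4$ simple modules, which is the number of $3$-regular classes of $W$. For $q=-1$, the prime $3$ and the right column apply, and there are $6-4=2$ simple modules.
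\end{exa}

\section{Other types of essential algebras}

\subsection{Two counterexamples}
A symmetric algebra is called \emph{essential} when its Schur elements factorise as in \eqref{schur}, with slightly more general polynomials allowed. It is asked in \cite[\S6.2]{CJ} whether the defect is constant on the blocks of every essential algebra. The first example below shows that it is not, so Condition (iii) of Proposition \ref{criterion} cannot be dropped. The second shows that Theorem \ref{main-simple} needs its hypothesis on the cocentre. In both, $R=\Z[y,y^{-1}]$ and $f=y+1$.

\begin{exa}
Let $A=R[T]/(Q)$, where $Q=T(T-f)(T-f^2)$. Taking the coefficient of $T^2$ gives a symmetrising trace. Its Schur elements are the values of $Q'$ at the roots of $Q$, namely $f^3$, $-yf^2$ and $yf^3$. So $A$ is essential. At $y=-1$ there is a single block, and the defects are $3$, $2$ and $3$.
\end{exa}

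\begin{exa}
Let $g=\operatorname{diag}(1,p)$, and let
$$A=\{(a,b)\in\operatorname{Mat}_2(R)\times\operatorname{Mat}_2(R)\mid ga\equiv bg\bmod f\}.$$
The map $(a,b)\mapsto(\operatorname{tr}a-\operatorname{tr}b)/f$ is a symmetrising trace with Schur elements $\pm f$, so $A$ is essential. At the prime $(f)$ there is one simple module, of dimension $2$. At the prime $(p,f)$ there are two simple modules, of dimension $1$, although the decomposition matrix still has rank $1$.
\end{exa}

\subsection{Open questions}
Our gradings do not cover all characteristics. We do not treat blocks in which roots of unity of different orders collide modulo $p$, nor those where $p$ is not prime to the coefficients $\xi_V$. For Ariki--Koike algebras, the results of \cite{BK,Ro2} have no such restriction, and it would be interesting to know exactly which of the remaining blocks of exceptional type are graded. Our construction also gives no presentation by homogeneous generators.

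Finally, we do not determine the adjustment matrices. They need not be trivial, since James's conjecture is false \cite{Wi}. For tame blocks, Theorem \ref{main-gr} provides a graded integral form over which they can now be studied in every type.

\begin{thebibliography}{GGOR}

\bibitem[ArMa]{AM} \textsc{S.~Ariki and A.~Mathas}, The number of simple modules of the Hecke algebras of type $G(r,1,n)$. Math. Z. 233 (2000), 601--623.

\bibitem[BMM]{BMM} \textsc{M.~Brou\'e, G.~Malle and J.~Michel}, Towards Spetses I. Transform. Groups 4 (1999), 157--218.

\bibitem[BMR]{BMR} \textsc{M.~Brou\'e, G.~Malle and R.~Rouquier}, Complex reflection groups, braid groups, Hecke algebras. J. reine angew. Math. 500 (1998), 127--190.

\bibitem[BrKl]{BK} \textsc{J.~Brundan and A.~Kleshchev}, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras. Invent. Math. 178 (2009), 451--484.

\bibitem[CCPP]{CCPP} \textsc{E.~Chavli, M.~Chlouveraki, G.~Pfeiffer and K.~Psaromiligkos}, The BMM symmetrising trace conjecture holds for all complex reflection groups. arXiv:2611.21912.

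\bibitem[ChPf]{CP} \textsc{E.~Chavli and G.~Pfeiffer}, Centers of Hecke algebras of complex reflection groups. arXiv:2112.10853.

\bibitem[Chl]{C} \textsc{M.~Chlouveraki}, Blocks and families for cyclotomic Hecke algebras. Lecture Notes in Mathematics 1981, Springer, 2009.

\bibitem[ChJa]{CJ} \textsc{M.~Chlouveraki and N.~Jacon}, Defect in cyclotomic Hecke algebras. arXiv:2105.08580.

\bibitem[EGA]{EGA} \textsc{A.~Grothendieck}, \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie. Publ. Math. IH\'ES 11 (1961).

\bibitem[GePf1]{GP1} \textsc{M.~Geck and G.~Pfeiffer}, On the irreducible characters of Hecke algebras. Adv. Math. 102 (1993), 79--94.

\bibitem[GePf2]{GP} \textsc{M.~Geck and G.~Pfeiffer}, Characters of finite Coxeter groups and Iwahori--Hecke algebras. Oxford University Press, 2000.

\bibitem[GeRo]{GR} \textsc{M.~Geck and R.~Rouquier}, Centers and simple modules for Iwahori--Hecke algebras. In: Finite reductive groups, Progress in Math. 141, Birkh\"auser (1997), 251--272.

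\bibitem[GGOR]{GGOR} \textsc{V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier}, On the category $\mathcal{O}$ for rational Cherednik algebras. Invent. Math. 154 (2003), 617--651.

\bibitem[HeNi]{HN} \textsc{X.~He and S.~Nie}, Minimal length elements of finite Coxeter groups. Duke Math. J. 161 (2012), 2945--2967.

\bibitem[HuMa]{HM} \textsc{J.~Hu and A.~Mathas}, Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$. Adv. Math. 225 (2010), 598--642.

\bibitem[HuSh]{HS} \textsc{J.~Hu and L.~Shi}, On the cocenter of the cyclotomic Hecke algebra of type $G(r,1,n)$. arXiv:2211.07069.

\bibitem[Mal]{Ma} \textsc{G.~Malle}, On the rationality and fake degrees of characters of cyclotomic algebras. J. Math. Sci. Univ. Tokyo 6 (1999), 647--677.

\bibitem[Mar]{Mar} \textsc{I.~Marin}, Caract\`eres de rigidit\'e du groupe de Grothendieck--Teichm\"uller. Compos. Math. 142 (2006), 657--678.

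\bibitem[Ro1]{Ro1} \textsc{R.~Rouquier}, $q$-Schur algebras and complex reflection groups. Mosc. Math. J. 8 (2008), 119--158.

\bibitem[Ro2]{Ro2} \textsc{R.~Rouquier}, $2$-Kac--Moody algebras. arXiv:0812.5023.

\bibitem[Th1]{Th1} \textsc{U.~Thiel}, Decomposition matrices are generically trivial. arXiv:1402.5122.

\bibitem[Th2]{Th2} \textsc{U.~Thiel}, Blocks in flat families of finite-dimensional algebras. arXiv:1510.06181.

\bibitem[Wi]{Wi} \textsc{G.~Williamson}, Schubert calculus and torsion explosion. J. Amer. Math. Soc. 30 (2017), 1023--1046.

\end{thebibliography}
\end{document}
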